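\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=1.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\const}{\mathrm{const}}

\title[Not every convex body has an uneven orthogonal partition]{Not every convex body can be cut by two orthogonal lines\\ into parts of areas $t,\ t,\ \frac12-t,\ \frac12-t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove Gr\"unbaum's conjecture that every planar convex body of unit area can be cut by two orthogonal lines into parts of areas $t,t,\frac12-t,\frac12-t$.
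For centrally symmetric bodies we show that the conjecture is true.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$t$-cross} of a planar convex body is a pair of orthogonal lines which cut it into four parts containing, in cyclic order, the fractions $t,t,\frac12-t,\frac12-t$ of its area.

Does every convex body have a $t$-cross for every $t\in[0,\frac14]$? For $t=0$ a halving line and a support line will do, and for $t=\frac14$ a cross is found by the classical argument with a quarter turn. B.~Gr\"unbaum conjectured that the intermediate values behave in the same way, see \cite{barany}. They do not.

\begin{theorem}\label{thm:main}
There are $t\in(0,\frac14)$ and a convex body which has no $t$-cross. The body can be chosen $C^\infty$-smooth and arbitrarily close to a disk, with $t$ arbitrarily close to $\frac16-\frac{\sqrt3}{8\pi}$.
\end{theorem}

Our body has a rotational symmetry of odd order. A rotational symmetry of even order, on the contrary, forces a cross.

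\begin{theorem}\label{thm:sym}
Any centrally symmetric convex body has a $t$-cross for every $t\in[0,\frac14]$.
\end{theorem}

J.~Arocha, J.~Jer\'onimo-Castro, L.~Montejano, and E.~Rold\'an-Pensado \cite{arocha} proved the conjecture for bodies whose diameter is at least $\sqrt{37}$ times their minimal width, and for centrally symmetric bodies with this ratio at least $3$. Recently L.~Mart\'inez-Sandoval \cite{martinez} proved it for bodies with an orientation-reversing affine involution. Together with Theorem~\ref{thm:sym} this covers all bodies preserved by an affine involution. For the wider subject we refer to the survey \cite{survey}.

I.~B\'ar\'any \cite{barany} asked the same question for measures and expected a negative answer. This was confirmed in \cite{martinez} by centrally symmetric perturbations of the Gaussian measure, in the spirit of P.~Sober\'on's example \cite{soberon}. The case of convex bodies was left open there. We borrow from \cite{martinez} the plan of finding a perturbation which is invisible in the first order and has a definite sign in the second. For a convex body only the boundary can be moved, so the perturbation has to be of a different nature.

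The set-up for Theorem~\ref{thm:main} loosely follows the area argument of R.~Karasev \cite{karasev}, which A.~Akopyan and S.~Avvakumov \cite{aa} used to inscribe cyclic quadrilaterals in convex curves; a related idea is due to T.~Tao \cite{tao}. One rotates a configuration satisfying all the conditions but one, and Green's formula gives an integral identity for the remaining defect. We rotate a cross in this way. Near a disk an analogous identity says that the defect has zero mean in the first order. We follow this identity to a slightly non-circular body which has crosses in all directions, up to a negligible error. There it breaks down in the second order on certain rapidly oscillating perturbations. These are built by adapting L.~H\"ormander's construction of approximate solutions \cite{hormander}, and the choice of their frequency imitates the analysis of Harper's equation near a rational flux \cite{hs}.

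\section{The case of bodies close to a disk}

Put $e(\theta)=(\cos\theta,\sin\theta)$ and $e^\perp(\theta)=(-\sin\theta,\cos\theta)$. The halving line parallel to $e(\theta)$ splits a convex body $K$ into two halves. We mark by $+$ the one on the side of $e^\perp(\theta)$ and by $-$ the other one. Given an area $T$, let $H_\pm(\theta)$ be the number for which the half-plane $x\cdot e(\theta)\ge H_\pm(\theta)$ cuts a part of area $T$ from the corresponding half. These are continuous functions. The body has a $t$-cross with $t=T/\operatorname{area}K$ if and only if $H_+(\theta)=H_-(\theta)$ for some $\theta$.

\begin{theorem}\label{thm:disk}
Arbitrarily close to the unit disk there is a $C^\infty$-smooth convex body of area $\pi$ such that $H_+-H_-$ has no zeros for some $T$. This $T$ can be taken arbitrarily close to $T_0=\frac\pi6-\frac{\sqrt3}8$.
\end{theorem}

We fix the constants
\[
\alpha=\pi/3,\qquad c=\cos\alpha,\qquad s=\sin\alpha,\qquad \tau=\cot\alpha .
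\]

Let $\Gamma$ be a small smooth $2\pi$-periodic function. Write $\Gamma=U-p$, where $U(\theta+\pi)=U(\theta)$ and $p(\theta+\pi)=-p(\theta)$, and put
\[
S=\theta/2+U,\qquad k=\sqrt{2S'-p^2+p'^2},\qquad y=k-p',\qquad X=ye+pe^\perp .
\]
If $\Gamma$ is $C^3$-small, the curve $X$ is $C^2$-close to the unit circle and bounds a convex body. For $\Delta=\phi-\theta$ put
\[
\Psi(\theta,\phi,H)=S(\phi)-S(\theta)+Hp(\theta)-\frac{H^2+p(\phi)^2}{2}\tan\Delta-\frac{Hp(\phi)}{\cos\Delta}.
\]

\begin{lemma}\label{lem:area}
The body bounded by $X$ has area $\pi$, and the chords $X(\theta)X(\theta+\pi)$ halve it. For $T$ close to $T_0$ the system $\Psi=\pm T$, $\Psi_\phi=0$ has a unique solution $(\phi,H)$ near $(\theta\pm\alpha,c)$. It has the form $(f_\pm(\theta),H_\pm(\theta))$, where $X(f_\pm(\theta))$ is the endpoint of the corresponding cut. If $a_\pm$ is the length of this cut, then at the solution
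\begin{equation}\label{eq:psi}
\Psi_H=\mp a_\pm,\qquad \Psi_{\phi\phi}=k(\phi)\,\frac{X'(\phi)\cdot e(\theta)}{\cos\Delta}.
\end{equation}
If $H_+\equiv H_-=H$, and $b=y(\theta)-H$, $d=y(\theta+\pi)+H$ are the other two arms of the cross, then
\begin{equation}\label{eq:cyclic}
a_+a_-=bd,\qquad a_+-a_-=2(H'-p).
\end{equation}
\end{lemma}

The first equality in \eqref{eq:cyclic} says that the ends of the cross form a cyclic quadrilateral.

\begin{proof}
We have $X'=(k'-p-p'')e+ke^\perp$ and $\det(X,X')=2S'-(py)'$. By Green's formula the total area is $\pi$, and the area on either side of $X(\theta)X(\theta+\pi)$ is $\pi/2$.

If $H=X(\phi)\cdot e(\theta)$, the same formula shows that $\Psi$ is the signed area bounded by the arc from $X(\theta)$ to $X(\phi)$ and the two segments joining its ends to $He(\theta)+p(\theta)e^\perp(\theta)$. For arbitrary $H$ put $\tilde y=(H+p(\phi)\sin\Delta)/\cos\Delta$. Then $2\Psi_\phi=k(\phi)^2-(\tilde y+p'(\phi))^2$. So $\Psi_\phi=0$ means $\tilde y=y(\phi)$, that is, $H=X(\phi)\cdot e(\theta)$. Differentiation gives \eqref{eq:psi}, and uniqueness follows from the implicit function theorem.

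Finally, at the solution $\Psi_\theta=\frac12(a_\pm^2-bd)\pm p(\theta)a_\pm$. The areas stay constant during the rotation, so $\Psi_\theta+\Psi_HH'=0$. Hence $a_+$ and $-a_-$ are the roots of $z^2-2(H'-p)z-bd$.
\end{proof}

We only use bodies with $n$-fold symmetry, where $n\equiv1\pmod 6$ is large and fixed. Put
\[
\chi=n\theta,\qquad \Gamma(\theta)=n^{-2}G(\chi),\qquad T=\tfrac12(\alpha'-\sin\alpha'\cos\alpha'),\qquad \alpha'=\alpha+\beta/n,
\]
where $G$ is $2\pi$-periodic and $\beta$ is small. The shifts of $\theta$ by $\alpha$ and $\pi$ act on $\chi$ in the same way. The \emph{defect}
\[
D(G,\beta)=n^2s\,(H_+-H_-)
\]
is a function of $\chi\in\R/2\pi\Z$, and we also regard $f_\pm$ as maps of this circle. The function $G$ and its perturbations $V,v,W$ are differentiated in $\chi$, and $U,p,k,H,f_\pm$ in $\theta$. We write $\la F\ra$ for the mean value of $F$ and $F_\pm$ for $F(\chi\pm\alpha)$, except in the symbols $H_\pm,f_\pm,a_\pm,q_\pm$.

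Let $V=\dot U-\dot p$ be a perturbation of $G$, split as above, and put $v=\dot U-y\dot p$. Implicit differentiation of the system in Lemma~\ref{lem:area} gives
\begin{gather}
D(G+V,\beta)=D(G,\beta)+LV+Q(V)+O(\|V\|_{C^4}^3),\label{eq:taylor}\\
LV=s\sum_\pm\frac{v\circ f_\pm-\dot U+H_\pm\dot p}{a_\pm},\qquad
Q(V)=\sum_\pm q_\pm\cdot(v'\circ f_\pm)^2+Q_0(V),\label{eq:LQ}
\end{gather}
where $q_\pm=-s/(2a_\pm\Psi_{\phi\phi})$. Here $Q_0$ is a combination, with smooth coefficients, of products of a value of $V$ and a value of $V$ or $V'$. These values are taken at $\chi$, $f_\pm(\chi)$, and their shifts by $\pi$.

A family of smooth functions depending on $r\to0$ is \emph{negligible} if each of its $C^l$-norms is $O(r^N)$ for all $N$. It is \emph{moderate} if each of these norms is $O(r^{-N})$ for some $N=N(l)$. We sum asymptotic series by Borel's procedure without comment. Put
\[
\epsilon=\frac{r}{\tau n},\qquad \rho=\frac{\epsilon}{n-1}.
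\]
The next three lemmas are proved in Sections~\ref{sec:base}--\ref{sec:waves}.

\begin{lemma}\label{lem:base}
If $n$ is large, there is a smooth family $(G_r,\beta_r)$ with negligible defect such that $\beta_r=O(r^2)$, $p=\rho\cos\chi+O(r^3)$, and $U$ is a multiple of $r^2\sin2\chi$ up to $O(r^4)$. For the corresponding operator $L$ there are smooth families $\mu_1=1+O(r^2)$ and $\mu_2=\sin\chi+O(r)$ with the following properties.
\begin{enumerate}
\item[(a)] The Taylor series of $\mu_1$ and $r\mu_2$ are invariant under $(r,\chi)\mapsto(-r,\chi+\pi)$.
\item[(b)] The numbers $\la\mu_iLV\ra$ are negligible for moderate $V$.
\item[(c)] Put $\mathcal PF=\la\mu_1F\ra+2\la\mu_2F\ra\sin\chi$. There is $\kappa_0>0$ such that, whenever $\|F\|_{C^l}=O(r^{-C-\kappa_0l})$ for some $C$ and all $l$, the family $LW+F-\mathcal PF$ is negligible for some moderate $W$.
\end{enumerate}
\end{lemma}

The property (b) is the integral identity mentioned in the introduction. From now on $f_\pm,L,Q$ refer to $(G_r,\beta_r)$.

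\begin{lemma}\label{lem:second}
For some constant $\beta_*$,
\begin{equation}\label{eq:maps}
f_\pm(\chi)=\chi\pm\alpha\pm r\sin(\chi\pm\alpha)+r^2\Bigl(\tfrac12\sin2(\chi\pm\alpha)\pm\tfrac\tau2\cos2(\chi\pm\alpha)\pm\beta_*\Bigr)+O(r^3).
\end{equation}
Put $\mu=s\mu_1+\tau\epsilon\mu_2$. There are non-zero constants $C_1,C_2$ such that, uniformly in $V$ with $\la V^2\ra\le\la V'^2\ra=1$,
\begin{align*}
\la\mu\, Q(V)\ra&=C_1r^2\la V'^2\sin2\chi\ra+O\bigl(r^3+\la V^2\ra^{1/2}\bigr),\\
\la\mu_2Q(V)\ra&=C_2\la V'^2\cos\chi\ra+O\bigl(r+\la V^2\ra^{1/2}\bigr).
\end{align*}
\end{lemma}

Put $(\omega_0,\dots,\omega_5)=\frac1{18}(1,0,4,9,4,0)$.

\begin{lemma}\label{lem:waves}
Let $I_1,I_2$ be open intervals and let $\epsilon_0>0$. There are points $x_i\in I_i$, a sequence of values $r\to0$, and moderate families $V_i,W_i$, $i=1,2$, such that along this sequence:
\begin{enumerate}
\item[(a)] $LV_i$ and $LW_i+Q(V_i)-\mathcal PQ(V_i)$ are negligible;
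\item[(b)] $V_i$ is supported in an $o(1)$-neighborhood of $x_i+\alpha\Z$, $\la V_i'^2\ra=1$, and $\la V_i^2\ra^{1/2}\le\epsilon_0r^2$;
\item[(c)] the contribution of the neighborhood of $x_i+j\alpha$ to $\la V_i'^2\ra$ differs from $\omega_j$ by less than $\epsilon_0$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:disk}]
Choose short intervals $I_1$ near $\pi/4$ and $I_2$ near $5\pi/4$ so that $I_1+\alpha\Z$ and $I_2+\alpha\Z$ are disjoint. Apply Lemma~\ref{lem:waves} with a small $\epsilon_0$. Note that
\[
\sum_j\omega_j\cos(x+j\alpha)=-\tfrac23\cos x,\qquad \sum_j\omega_j\sin2(x+j\alpha)=\tfrac13\sin2x .
\]
So, by Lemma~\ref{lem:second}, the two numbers $\la\mu_2Q(V_i)\ra$ have opposite signs. The two numbers $r^{-2}\la\mu Q(V_i)\ra$ have the same sign and are bounded away from zero.

Choose $t_1,t_2>0$ with $t_1+t_2=1$ and $\sum t_i\la\mu_2Q(V_i)\ra=0$. Put $V=\sum\sqrt{t_i}\,V_i$ and $W=\sum t_iW_i$. By the choice of the intervals, $Q(V)=\sum t_iQ(V_i)$. Hence $\mathcal PQ(V)$ is the constant $m=\la\mu Q(V)\ra/s$, and $|m|\ge\const\cdot r^2$. By \eqref{eq:taylor}, for large $N$,
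\[
D\bigl(G_r+r^NV+r^{2N}W,\ \beta_r\bigr)=r^{2N}m+O(r^{3N-C}),
\]
where $C$ does not depend on $N$. Fix $N>C+2$ so large that $r^NV+r^{2N}W$ tends to zero in $C^4$. For small $r$ in our sequence the corresponding body is convex and close to the disk, and its defect has no zeros.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:sym}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the body from Theorem~\ref{thm:disk} and $t=T/\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Let $K$ have area $1$ and center $0$, and let $T=t\in(0,\frac14)$. The halving lines pass through $0$. Let $\varrho$ be the radial function of $K$ and put $S(\phi)=\frac12\int_0^\phi\varrho^2$. Consider
\[
2\bigl(S(\phi)-S(\theta)-t\bigr)\cot(\phi-\theta),\qquad 0<\phi-\theta\le\pi/2 .
\]
This function tends to $-\infty$ as $\phi-\theta\to0$ and vanishes for $\phi-\theta=\pi/2$. It takes positive values, because the mean of $S(\theta+\pi/2)-S(\theta)$ is $\frac14>t$. So it attains a maximum $H^2$, with $H>0$, at an interior point $(\theta_0,\phi_0)$. In other words,
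\begin{equation}\label{eq:max}
S(\phi)-S(\theta)-\tfrac12H^2\tan(\phi-\theta)\le t\quad\text{for }0\le\phi-\theta<\pi/2,
\end{equation}
with equality at $(\theta_0,\phi_0)$. Differentiating there, we get $\varrho(\theta_0)=\varrho(\phi_0)=H/\cos(\phi_0-\theta_0)>H$.

Let $\theta$ be $\theta_0$ or $\phi_0$. The point $He(\theta)$ is interior to $K$. So each of the two parts cut off at the height $H$ is a sector of $K$ with a right triangle removed, and its area has the form of the left-hand side of \eqref{eq:max}. Thus $H_\pm(\theta)\le H$. The part marked $+$ for $\theta_0$ and the part marked $-$ for $\phi_0$ both correspond to the pair $(\theta_0,\phi_0)$, so they have area exactly $t$. Therefore $H_+(\theta_0)=H\ge H_-(\theta_0)$ and $H_-(\phi_0)=H\ge H_+(\phi_0)$. By continuity, $H_+-H_-$ has a zero.
\end{proof}

\section{Proof of Lemma~\ref{lem:base}}\label{sec:base}

For $j=0,1,2,3$ let $E_j$ be the space of functions which contain only the harmonics $e^{im\chi}$ with $m\equiv\pm j\pmod 6$. Let $\Pi_j$ be the projection onto $E_j$. We have $D(0,\beta)=0$, and the linear part of $D$ at $(0,0)$ is
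\[
L_0G=G_++G_--(1+c)G-(1-c)G(\chi+\pi).
\]
It equals $0$ on $E_0\oplus E_1$ and $-3$ on $E_2\oplus E_3$.

The map $D$ commutes with translations of $\chi$, and it does not change when a constant is added to $G$. By the mirror symmetry of the problem it also commutes with $G\mapsto-G(\pi-\chi)$. Functions fixed by this involution, such as $\cos\chi$ and $\sin2\chi$, will be called \emph{symmetric}.

\subsection*{The second order}
Let $p\in E_1$ be of order $r$, and let $U$ and $T-T_0$ be of order $r^2$. In the first order Lemma~\ref{lem:area} gives $H_\pm-c=H_1:=(p_--p_+)/2s$ and $\Delta\mp\alpha=\Delta_1:=\mp\tau(p'+H_1)_\pm$. Since $\Psi_{\phi\phi}=\mp\tan\alpha+O(r)$, moving $\phi$ to the critical point adds $\pm\frac12\Delta_1^2\tan\alpha$ to $\Psi$. So the second order term $H_2^\pm$ of $H_\pm$ satisfies
\begin{equation}\label{eq:H2}
sH_2^\pm=\pm(U_\pm-U)+\tfrac12\tan\alpha\,(H_1^2-J_\pm)-(T-T_0),\qquad J=p^2-\tau^2(p'+H_1)^2 .
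\end{equation}
In particular, $\Pi_0(H_2^+-H_2^-)=0$.

Now substitute $G=rG_1+r^2G_0+r^2G_2+r^3G_3$ with $G_j\in E_j$, and $\beta=r^2\tilde\beta$. Consider
\[
\mathcal D=(r^{-4}\Pi_0+r^{-3}\Pi_1+r^{-2}\Pi_2+r^{-3}\Pi_3)\,D(G,\beta).
\]
Changing the sign of $r$ amounts to shifting $\chi$ by $\pi$. Together with $L_0G_1=0$ and \eqref{eq:H2}, this shows that $\mathcal D$ is a formal power series in $r^2$. Denote its constant term by $\mathcal D_0$.

\subsection*{The limit $n\to\infty$}
Put $H=\cos\alpha'+n^{-2}h$ and $\Delta=\pm\alpha'+x/n$. Then $n^2(\Psi\mp T)$ is analytic in $1/n,\beta,h,x$ and the values of $n^2U,n^2p$ at $\theta,\phi$. At $1/n=0$ it equals
\[
G(\chi\pm\alpha\pm\beta+x)\mp\frac{x^2}{2\tau}\mp sh-\tfrac12\bigl((1+c)G(\chi)+(1-c)G(\chi+\pi)\bigr).
\]
Hence the coefficients of $\mathcal D_0$ converge as $n\to\infty$. Taking the critical values in $x$, we find that in the limit
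\[
D=L_0G+\tfrac\tau2(\gamma_+^2-\gamma_-^2)+\tfrac{\tau^2}6(\gamma_+^3+\gamma_-^3)'+\tfrac{\tau^3}{24}(\gamma_+^4-\gamma_-^4)''+\dots,\qquad \gamma=G'+\beta/\tau .
\]
Write $G_1'=Y+\bar Y$, where $Y$ has only harmonics $\equiv1\pmod6$, and put $Z=G_0'+\tilde\beta/\tau$. In the limit the equation $\Pi_2\mathcal D_0=0$ gives $G_2=\frac i2\tau^2(Y^2-\bar Y^2)$. After this substitution
\[
\Pi_1\mathcal D_0=2c\operatorname{Re}\bigl(2iZY+\tau^2Y^2\bar Y'\bigr),\qquad
\Pi_0\mathcal D_0=2\tau^2\bigl(Z|Y|^2-\tau^2|Y|^2\operatorname{Im}(\bar YY')\bigr)'.
\]
For $Y=Ae^{i\psi}$ these vanish when
\begin{equation}\label{eq:ode}
A'=0,\qquad 2Z-\tau^2A^2\psi'=0,\qquad (ZA^2-\tau^2A^4\psi')'=0 .
\end{equation}

\subsection*{A zero of $\mathcal D_0$ and the linearization}
Let $n$ be large. Take $G_1=-\frac{n}{\tau(n-1)}\cos\chi$ and $G_0=0$. The equations $\Pi_2\mathcal D_0=\Pi_3\mathcal D_0=0$ determine $G_2$ and $G_3$ as multiples of $\sin2\chi$ and $\cos3\chi$. Then $\mathcal D_0$ is symmetric and has no harmonics above the fourth, so it is a multiple of $\cos\chi$. This multiple is an affine function of $\tilde\beta$, non-constant by \eqref{eq:ode}. We choose $\tilde\beta$ so that it vanishes.

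Let $\mathcal A$ be the linearization of $\mathcal D_0$ in $(G_0,\dots,G_3)$ at this point. By \eqref{eq:LQ}, the coefficient of $r^m$ in the linearization of $D$ is a differential operator of order at most $m$, combined with shifts by multiples of $\alpha$. It changes the index of a harmonic by at most $m$. It follows that $\mathcal A=-3$ on $E_3$. On the quotient by $E_3$ it splits into $5\times5$ blocks, which act on the harmonics $l,l\pm1,l\pm2$ with $l\in6\Z$.

The entries of a block are polynomials in $l$. By the choice of the weights, its determinant has degree at most $(4+3+3+2+2)-(2+1+1+2+2)=6$. Let us find it in the limit. The linearization of \eqref{eq:ode} at constant $A$, $Z$, and $\psi'=1$ is triangular after eliminating $Z$, and its determinant is proportional to $l^3$. Passing from $G_0,G_1$ to their derivatives gives the factor $l(l^2-1)$. So the limit is a non-zero multiple of $l^4(l^2-1)$. Therefore, for large $n$, all blocks with $l\ne0$ are invertible, and the inverses grow at most polynomially in $l$.

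The block $l=0$ is invertible on the span of $\cos\chi$ and $\sin2\chi$, because the second expression in \eqref{eq:ode} has a non-zero derivative in $A$. It sends $\cos2\chi$ to $-3\cos2\chi$ plus a combination of $1$ and $\sin\chi$. Fix a large $n$. We have shown that the map
\begin{equation}\label{eq:grushin}
(V,\xi_1,\xi_2)\mapsto\mathcal AV+\xi_1+\xi_2\sin\chi,\qquad \la V\ra=\la V\sin\chi\ra=0,\quad \xi_i\in\R,
\end{equation}
is invertible with a finite loss of derivatives. Also, $\mathcal A$ is bijective on symmetric trigonometric polynomials.

\subsection*{Conclusion}
By the last property, we can solve $\mathcal D=0$ order by order in $r^2$, in symmetric trigonometric polynomials. Summing the series gives $(G_r,\beta_r)$.

The linearization of $\mathcal D$ at this solution is $\mathcal A+r^2\mathcal A_2+r^4\mathcal A_4+\dots$, where $\mathcal A_m$ has order at most $m+3$. Put it in place of $\mathcal A$ in \eqref{eq:grushin}, invert by the Neumann series, and undo the scaling. We get a formal identity
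\[
L\mathcal RF=F-\la\mu_1F\ra-2\la\mu_2F\ra\sin\chi,\qquad \mathcal R=r^{-3}\sum_{m\ge0} r^m\mathcal R_m,
\]
where $\mathcal R_m$ loses at most $C_0(m+1)$ derivatives. All the operators have finite bandwidth, so the coefficients of $\mu_i$ are trigonometric polynomials. Their leading terms and the property (a) are read off from the weights.

Formally, $L$ annihilates $1$ and $G_r'/r$, and the latter starts with a non-zero multiple of $\sin\chi$. So the constraints in \eqref{eq:grushin} do not reduce the image of $L$, and (b) follows. Finally, for $\kappa_0=1/(2C_0)$ and $F$ as in (c), the series $-\mathcal RF$ is asymptotic in every $C^l$-norm. Its sum is the required $W$. \qed

\section{Proof of Lemma~\ref{lem:second}}\label{sec:second}

In this section expansions hold up to $O(r^3)$, and ``$\const$'' stands for a term of order $r^2$ which does not depend on the point. We may use \eqref{eq:cyclic}, since the defect is negligible.

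For $p=\rho\cos\chi$ we have $H_1=\rho\sin\chi$ and $p'+H_1=-\epsilon\sin\chi$. Then \eqref{eq:H2} with $H_2^+=H_2^-$ gives $U=\frac14(\rho^2+\tau^2\epsilon^2)\sin2\chi$ and
\[
H=c+\rho\sin\chi+\frac{\tau\epsilon^2}{4s}\cos2\chi+\const,\qquad
k=1+\Bigl(\frac{n\tau^2}2-\frac14\Bigr)\epsilon^2\cos2\chi+\const .
\]

Fix a boundary point $X(\phi)$ and put $\psi=n\phi$. Write $f_\pm^{-1}(\phi)=\phi\mp\Delta$, where now $\Delta>0$. It is found from
\[
y(\phi)\cos\Delta\mp p(\phi)\sin\Delta=H(\phi\mp\Delta).
\]
The first order term of $\Delta$ is $\Delta_1=\tau\epsilon\sin\psi$. The second order term $\Delta_2$ satisfies
\[
-s\Delta_2-\tfrac c2\Delta_1^2+c(k-1)\pm\tau c\,\epsilon^2\sin\psi\cos\psi=\frac{\tau\epsilon^2}{4s}\cos(2\psi\mp2\alpha)+\const .
\]
The terms depending on the sign cancel. So for both signs
\[
\Delta=\alpha+\tau\epsilon\sin\psi+\tfrac12n\tau^3\epsilon^2\cos2\psi+\const .
\]
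Inverting $\psi\mapsto\psi\mp n\Delta$, we get \eqref{eq:maps}.

The lengths of the two cuts ending at $X(\phi)$ are
\[
a_\pm=y(\phi)\sin\Delta\pm\bigl(p(\phi)\cos\Delta-p(\phi\mp\Delta)\bigr)=k\sin\Delta+s\epsilon\sin\psi\pm\tfrac c2\epsilon^2\sin2\psi .
\]
In particular, $a_\pm=s+s^{-1}\epsilon\sin\psi+O(r^2)$, and
\begin{equation}\label{eq:ratio}
\frac{k\sin\Delta}{a_\pm}=1-\epsilon\sin\psi+\frac{\epsilon^2}{s^2}\sin^2\psi\mp\frac\tau2\epsilon^2\sin2\psi .
\end{equation}

Put $\ell=(a_++a_-)/2$, as a function of $\theta$. By \eqref{eq:cyclic},
\[
\ell^2=bd+(H'-p)^2=bd+\epsilon^2\cos^2\chi,\qquad \ell=s+\tau\epsilon\sin\chi+O(r^2).
\]
Differentiate $X(f_\pm(\theta))\cdot e(\theta)=H(\theta)$ and use \eqref{eq:cyclic} and \eqref{eq:psi}. With $\kappa=(k'-p-p'')/k=O(r)$ and with $k,\kappa$ taken at $\phi$, we obtain
\begin{equation}\label{eq:fprime}
\frac1{f_\pm'}=\frac{k(\sin\Delta\mp\kappa\cos\Delta)}{\ell},\qquad q_\pm=\pm\frac{s f_\pm'\cos\Delta}{2k\ell a_\pm}.
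\end{equation}

Write $\mu=g\ell$. By the definition of $\mu$ and Lemma~\ref{lem:base}(a), $g=1+\epsilon^2g_2$ with a $\pi$-periodic $g_2$. In \eqref{eq:LQ} we have $\dot U-H\dot p=(d\,v(\chi)+b\,v(\chi+\pi))/2k$ and $1/a_++1/a_-=2\ell/bd$. The function $v$ is arbitrary, so after a change of variables Lemma~\ref{lem:base}(b) becomes
\[
\sum_\pm g(f_\pm^{-1}\phi)\,\frac{k(\sin\Delta\mp\kappa\cos\Delta)}{a_\pm}=\frac{g\ell^2}{kb}(\phi)+\frac{g\ell^2}{kd}(\phi+\pi).
\]
The terms with $\kappa$ contribute $O(r^3)$. Use \eqref{eq:ratio} on the left. On the right use the formula for $\ell^2$ and $d(\phi)+b(\phi+\pi)=2k-2\epsilon\sin\psi$. The terms of order $\epsilon^2$ give
\[
g_2(\psi-\alpha)+g_2(\psi+\alpha)+\frac2{s^2}\sin^2\psi=2g_2(\psi)+\frac2{s^2}\cos^2\psi .
\]
Hence $g_2=-\frac89\cos2\chi$ modulo $E_0$.

By \eqref{eq:fprime}, for any weight $g\ell$ we have
\[
\Bigl\la g\ell\sum_\pm q_\pm\cdot(v'\circ f_\pm)^2\Bigr\ra=\la\nu v'^2\ra,\qquad
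\nu=\frac{s\cos\Delta}{2k}\Bigl(\frac{g\circ f_+^{-1}}{a_+}-\frac{g\circ f_-^{-1}}{a_-}\Bigr).
\]
For the weight $\mu$ this gives
\[
\nu=\frac c2\,\epsilon^2\Bigl(g_2(\psi-\alpha)-g_2(\psi+\alpha)-\tau\sin2\psi\Bigr)=-\frac{11\sqrt3}{36}\,\epsilon^2\sin2\psi .
\]
For the weight $\mu_2$ we have $g=s^{-1}\sin\chi+O(r)$, so $\nu=-c\cos\psi+O(r)$. It remains to note that $v'-V'$ is $O(r)$ in $L^2$, and that $\la|Q_0(V)|\ra=O(\la V^2\ra^{1/2})$ by the Cauchy--Schwarz inequality. \qed

\section{Proof of Lemma~\ref{lem:waves}}\label{sec:waves}

\subsection*{A matrix}
The functions $\sin(x+j\alpha)$, $j\in\Z/6$, generate a lattice $\Lambda\cong\Z^2$. Put $e_j^\pm(x)=\pm\sin(x+(j\pm1)\alpha)\in\Lambda$. For twelve \emph{phases} $\vartheta=(\vartheta_j^\pm)$ define a $6\times6$ matrix by
\[
(M(\vartheta)u)_j=e^{i\vartheta_j^+}u_{j+1}+e^{i\vartheta_j^-}u_{j-1}-\tfrac32u_j-\tfrac12u_{j+3}.
\]
A real linear functional $z$ on $\Lambda$ defines the phases $z(e_j^\pm)$. It is determined by the numbers $z_j=z(\sin(x+j\alpha))$. A $3$-periodic sequence $\eta$ with $\eta_0+\eta_1+\eta_2=0$ defines the phases $\vartheta_j^+=\eta_j$, $\vartheta_j^-=\eta_{j-1}$. We denote these two collections of phases simply by $z$ and $\eta$.

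Call $\vartheta$ \emph{good} if
\begin{enumerate}
\item[(i)] the map $z\mapsto\det M(\vartheta+z)$ from $\R^2$ to $\mathbb C$ has a non-degenerate zero at $z=0$;
\item[(ii)] $\det M(2\vartheta)\ne0$;
\item[(iii)] a unit vector $u\in\ker M(\vartheta)$ satisfies $\bigl||u_j|^2-\omega_j\bigr|<\epsilon_0$ for all $j$.
\end{enumerate}
By (i), the kernel is one-dimensional. Any collection close to a good one becomes good after adding a small $z$.

\begin{lemma}\label{lem:matrix}
Some collection of the form $\eta+z$ is good.
\end{lemma}

\begin{proof}
Take $(\eta_0,\eta_1,\eta_2)=(\sigma,0,-\sigma)$ and $z_j=2\zeta\cos j\alpha$. Then $M$ commutes with $u_j\mapsto\bar u_{-j}$, so its determinant can be computed on the real space where $u_{-j}=\bar u_j$. The real-linear map $Nw=2e^{-i\zeta}w-\bar w$ satisfies $N^2=4N\cos\zeta-3$. The rows $1$ and $2$ of the system $Mu=0$ read
\[
3u_1=Nu_2+2e^{i(\sigma-2\zeta)}u_0,\qquad 3u_2=Nu_1+2e^{-i(\sigma+2\zeta)}u_3 .
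\]
The corresponding block of $M$ has determinant $9\sin^2\zeta$. Eliminating $u_1,u_2$ leaves the matrix
\[
\frac1{6\sin^2\zeta}\begin{pmatrix}A(\sigma)&B(\sigma)\\ B(-\sigma)&A(-\sigma)\end{pmatrix},\qquad
\begin{aligned}
A&=2\cos2\sigma\cos\zeta+6\sin2\sigma\sin\zeta-8\cos^4\zeta+15\cos^2\zeta-9,\\
B&=9\cos^2\zeta-7-2\cos(2\sigma+3\zeta).
\end{aligned}
\]
Therefore
\begin{equation}\label{eq:det}
\det M=4\,(\cos2\sigma-\cos3\zeta)\,(2\cos2\sigma-3\cos\zeta+\cos^3\zeta).
\end{equation}

At $(\zeta,\sigma)=(\pi/2,-\pi/4)$ the matrix $M$ has rank $5$. With $q=e^{-i\pi/4}$, its right and left null vectors are
\[
u=(1,\,0,\,2\bar q,\,-3,\,2q,\,0),\qquad u^*=(-3,\,\bar q,\,-3q,\,5,\,-3\bar q,\,q).
\]
So $|u_j|^2=18\omega_j$. The derivative of $u^*Mu$ in the direction $(z_j)=(0,1,1,0,-1,-1)$ equals $24i$. Hence the derivative of $\det M$ in this direction is non-zero at this point and near it. For all $\zeta,\sigma$ it is purely imaginary, because the replacement $z_j\mapsto z_{-j}$ conjugates the determinant.

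Now move slightly along the curve on which the last factor of \eqref{eq:det} vanishes, so that $\xi=\cos\zeta$ is small and non-zero. There $\partial_\zeta\det M=54\xi\sin^5\zeta$ is real and non-zero, which gives (i). At $(2\zeta,2\sigma)$ the two factors in \eqref{eq:det} equal $-\frac{27}2\xi^2+O(\xi^4)$ and $9\xi^2+O(\xi^4)$, which gives (ii). The property (iii) holds by continuity.
\end{proof}

\subsection*{Teeth}
For $\lambda\in\Lambda\otimes\R$ let $\Phi_\lambda$ be the time $r$ flow of the vector field $\lambda(x)\partial_x$. The Wronskian $[\lambda,\lambda_1]=\lambda\lambda_1'-\lambda_1\lambda'$ is a constant, and on $\Lambda$ it takes values in $\frac{\sqrt3}2\Z$. Put $g_j^\pm(x)=f_\pm(x+j\alpha)-(j\pm1)\alpha$. Omitting the indices $j,\pm$, we get from \eqref{eq:maps}
\begin{equation}\label{eq:h}
h_\lambda(y):=\Phi_{\lambda+e}^{-1}\circ g\circ\Phi_\lambda(y)=y+r^2\bigl(B(y)+\tfrac12[\lambda,e]\bigr)+O\bigl(r^3(1+|\lambda|)^3\bigr),
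\end{equation}
where $B_j^\pm(x)=\frac14\sin2(x+(j\pm1)\alpha)\pm\frac\tau2\cos2(x+(j\pm1)\alpha)\pm\beta_*$. Here and below $y$ is just a real variable. The function $h_\lambda(y)$ is smooth in $(y,r,r\lambda)$.

Put $\psi_j=2x+(2j+1)\alpha$. Then
\[
B_j^+,\ B_{j+1}^-=-\tfrac18\sin\psi_j\pm(C\cos\psi_j+\beta_*)
\]
for a constant $C$. The sequence $\cos\psi_j$ is the difference sequence of a $3$-periodic one. So the terms with $C$, times any real factor, can be removed from the phases by conjugating $M$ with a diagonal unitary matrix. This does not affect goodness.

\subsection*{The parameters}
Take a large $\Omega_0\in\frac{8\pi}{\sqrt3}\mathbb N$ with $\Omega_0\beta_*$ close to $2\pi\Z$. Then
\begin{equation}\label{eq:flux}
\tfrac12\Omega_0[\lambda,\lambda_1]\in2\pi\Z\quad\text{for all }\lambda,\lambda_1\in\Lambda .
\end{equation}
As $x$ runs through $I_i$, the sequence $\eta_j=-\frac18\Omega_0\sin\psi_j$ traces an arc of a large circle in the plane $\eta_0+\eta_1+\eta_2=0$. This arc is almost dense modulo $2\pi$, since it contains long almost straight pieces of irrational slope. By Lemma~\ref{lem:matrix}, for a suitable $\Omega_0>1/\epsilon_0$ and all $x_*$ in a subinterval of $I_i$ there is $z$ such that
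\[
\vartheta=\Omega_0B(x_*)+z\quad\text{is good.}
\]
We choose $x_*=x_i$ there so that $\lambda(x_*)\ne0$ and $|\lambda'(x_*)|\ge\const\cdot|\lambda|^{-2}$ for all non-zero $\lambda\in\Lambda$. Almost every point has these properties. The rest of the construction is done for each $i$, with common $\delta$ and $r$.

For a small $\delta>0$ put $\Omega=\Omega_0+\sigma\delta^2$, where the sign $\sigma=\pm1$ is specified below and does not depend on $\delta$. Let $z_*$ be the functional $\lambda\mapsto\lambda(x_*)$. We claim that for some integer $N_0$ there are arbitrarily small $\delta$ such that
\begin{equation}\label{eq:nonres}
\bigl\|M\bigl(\Omega\lambda'(x_*)z_*\bigr)^{-1}\bigr\|=O(\delta^{-N_0})\quad\text{for all }\lambda\in\Lambda,\ 0<|\lambda|\le\delta^{-2}.
\end{equation}
Indeed, the line $\R z_*$ is dense in the torus of functionals modulo $2\pi$. By \eqref{eq:det}, the analytic function $\det M(z)$ is not identically zero on this torus. By compactness there is $m$ such that at each point one of its derivatives of order at most $m$ along the line is bounded away from zero. So the set where $|\det M(tz_*)|<\gamma$ meets any interval $I$ in measure $O((1+|I|)\gamma^{1/m})$. Take $\gamma=\delta_0^{11m}$. Then all $\lambda$ with $|\lambda|\le\delta_0^{-2}$ together exclude a set of values of $\Omega$ of measure $O(\delta_0^{-8}\gamma^{1/m})=O(\delta_0^3)$. Thus most $\delta\in[\delta_0,2\delta_0]$ satisfy \eqref{eq:nonres} with $N_0=11m$, for both $i$.

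For such $\delta$ put
\[
R=\delta^{-5/4},\qquad w=\delta^{N_0+2},\qquad r=\delta^N,
\]
where the integer $N$ is so large that $N>2N_0+10$ and $w\ge r^{\kappa_0}$.

\subsection*{Lattice sums}
An \emph{amplitude of order $m$} is a smooth function $b(\lambda,y)\in\mathbb C^6$ which is supported in $|\lambda|=O(R)$, $|y-x_*|=O(w)$, and satisfies $\partial_\lambda^i\partial_y^jb=O(\delta^{m+i/2}w^{-j})$ for all $i,j$. Given a real function $\Theta$ and a functional $z$, define a function on the circle by
\[
\Sigma[\Theta,z,b](x+j\alpha)=\sum_{\lambda\in\Lambda}e^{i\Theta(y_\lambda)+iz(\lambda)}\,b_j(\lambda,y_\lambda),\qquad y_\lambda=\Phi_\lambda^{-1}(x),
\]
for $x$ near $x_*$, and by zero elsewhere. Shifting the summation index, we get from \eqref{eq:LQ} and \eqref{eq:h} that $L\Sigma[\Theta,z,b]=\Sigma[\Theta,z,\mathcal Mb]$, where
\begin{equation}\label{eq:calM}
(\mathcal Mb)_j(\lambda,y)=\sum_\pm e^{i(\Theta(h_\lambda(y))-\Theta(y)+z(e))}\,b_{j\pm1}(\lambda+e,h_\lambda(y))-\tfrac32b_j-\tfrac12b_{j+3}+\dots
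\end{equation}
The dots stand for terms of the same kind, also with the index shifted by $3$, whose coefficients are smooth and $O(r)$. By \eqref{eq:flux} we may remove the multiples of $\frac12\Omega_0[\lambda,e]$ from the exponents. We do this before extending \eqref{eq:calM} to real $\lambda$.

\subsection*{The function $V_i$}
Take $\Theta(y)=\Omega y/r^2$ and the functional $z$ chosen above. Use the variables $\xi=\delta\lambda$ and $Y=(y-x_*)/w$. By \eqref{eq:h} and Taylor's formula, $\mathcal M=M(\vartheta)+\delta\mathcal M_1+\delta^2\mathcal M_2+\dots$, where all $\mathcal M_m$ are differential operators with polynomial coefficients, and
\[
\mathcal M_1=\sum_{j,\pm}M_j^\pm\,\nabla_{e_j^\pm},\qquad \nabla_e=\partial_e+\tfrac{i\sigma}2[\xi,e].
\]
Here $M_j^\pm$ keeps only the entry $e^{i\vartheta_j^\pm}$ of $M(\vartheta)$, and $\partial_e$ is the derivative in $\xi$ along $e$.

Let $u$ and $u^*$ be right and left null vectors of $M(\vartheta)$, with $|u|=1$. Then
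\[
u^*\mathcal M_1u=\nabla_E,\qquad E=\sum_{j,\pm}(u^*M_j^\pm u)\,e_j^\pm\in\Lambda\otimes\mathbb C .
\]
The differential in (i) is a non-zero multiple of $z\mapsto z(E)$. So $\operatorname{Re}E$ and $\operatorname{Im}E$ are linearly independent. In the coordinate $\xi=\zeta E+\bar\zeta\bar E$ we have
\[
\nabla_E=\partial_\zeta+\kappa\bar\zeta,\qquad \kappa=-\sigma[\operatorname{Re}E,\operatorname{Im}E].
\]
Choose $\sigma$ so that $\kappa>0$. Let $\mathcal G$ be the span of the functions $P(\zeta,\bar\zeta)e^{-\kappa|\zeta|^2}\varphi(Y)$, where $P$ is a polynomial and $\varphi\in C_c^\infty(-1,1)$. The operator $\nabla_E$ acts on $\mathcal G$ by differentiating $P$ in $\zeta$. So it is surjective, and it annihilates $e^{-\kappa|\zeta|^2}\varphi(Y)$.

We can now solve $\mathcal M\sum\delta^mb^{(m)}=0$ with $b^{(m)}\in\mathcal G^6$, starting from $b^{(0)}=u\,e^{-\kappa|\zeta|^2}\varphi(Y)\ne0$. The equation for $b^{(m)}$ is solvable when its right-hand side is annihilated by $u^*$. For $m=1$ this holds by the choice of $b^{(0)}$. For $m>1$ we achieve it by adding to $b^{(m-1)}$ a function $u\cdot a$ with a suitable $a\in\mathcal G$.

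Sum the series and cut it off at $|\lambda|\sim R$, where the Gaussian is negligible. We get an amplitude $b$ of order $0$. Let $V_i$ be the multiple of $\operatorname{Re}\Sigma[\Theta,z,b]$ with $\la V_i'^2\ra=1$.

Let us estimate its norms. In the squares of this sum and of its derivative the phases are $\pm\Omega r^{-2}(y_\lambda+y_{\lambda_1})$ and
\begin{equation}\label{eq:diff}
\Omega r^{-2}(y_\lambda-y_{\lambda_1})=\Omega r^{-1}(\lambda_1-\lambda)(x)+O(R^2).
\end{equation}
Apart from \eqref{eq:diff} with $\lambda=\lambda_1$, all of them have derivatives at least $\const\cdot r^{-1}R^{-2}\gg w^{-1}$ in absolute value on the supports. Integration by parts shows that only the diagonal terms matter in the integrals. Hence the normalizing factor is moderate, and $LV_i$ is negligible. Also, $\la V_i^2\ra^{1/2}=(1+o(1))r^2/\Omega_0$, and the neighborhood of $x_*+j\alpha$ contributes $|u_j|^2+o(1)$ to $\la V_i'^2\ra$. This proves (b) and (c).

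\subsection*{The function $W_i$}
Each value of $V_i$ or $V_i'$ occurring in $Q(V_i)$ is the real part of a lattice sum with the same $\Theta$ and $z$, and with an amplitude of some finite order. So, up to complex conjugation, $Q(V_i)$ consists of polynomially many terms of three kinds. We show that the terms of the first two kinds lie in the image of $L$ up to negligible errors. All estimates are uniform in the terms.

\begin{itemize}
\item \emph{Sums of phases.} Collect the terms with the phases $\Omega r^{-2}(y_\lambda+y_{\lambda+\lambda_0})$ for a fixed $\lambda_0$, where $|\lambda_0|=O(R)$. As in \eqref{eq:h},
\[
y_{\lambda+\lambda_0}=\Phi_{-\lambda_0}(y_\lambda)-\tfrac12r^2[\lambda,\lambda_0]+O(r^3R^3).
\]
By \eqref{eq:flux} and $\delta^2R=\delta^{3/4}$, the exponential arising from the last two terms can be absorbed into the amplitude. So we get a lattice sum with the functional $2z$ and the function $\Theta(y)=\Omega r^{-2}(y+\Phi_{-\lambda_0}(y))$, for which $\Theta'=r^{-2}(2\Omega+O(rR))$. By \eqref{eq:calM}, the corresponding $\mathcal M$ equals $M(2\vartheta)$ plus an operator raising the order of amplitudes by $\frac12$. By (ii), we can invert it by an asymptotic Neumann series.

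\item \emph{Differences of phases with $\lambda\ne\lambda_1$.} Such a term has the form $e^{i\psi(x)}b_j(x)$. Here $\psi$ is given by \eqref{eq:diff}, and $b$ is supported in $|x-x_*|=O(w)$ and satisfies $\partial^jb=O(\delta^mw^{-j})$. On the support we have
\[
\psi(g(x))-\psi(x)=\Omega(\lambda_1-\lambda)'(x_*)\,e(x_*)+O(wR).
\]
So $L$ acts on $b$ as the matrix $M(\Omega(\lambda_1-\lambda)'(x_*)z_*)$ plus an operator raising $m$ by $N_0+\frac34$. By \eqref{eq:nonres}, the Neumann series is again asymptotic.

\item \emph{The diagonal terms.} Their sum $F$ satisfies $\|F\|_{C^l}=O(\delta^{-C}w^{-l})$ for some $C$ and all $l$. Since $w\ge r^{\kappa_0}$, Lemma~\ref{lem:base}(c) applies to $F$.
\end{itemize}

By Lemma~\ref{lem:base}(b), the terms of the first two kinds contribute negligibly to $\mathcal PQ(V_i)$. Adding up the solutions with the appropriate signs gives $W_i$ and proves (a). \qed

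\begin{remark}
A limit of $t$-crosses is a $t$-cross, so the pairs $(K,t)$ without a cross form an open set. In particular, it contains convex polygons. The proof does not give an explicit example, and we do not know whether a counterexample exists for every $t\in(0,\frac14)$.
\end{remark}

\end{document}
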